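\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\dv}{div}

\title{Global strong solutions of the Korteweg system with quantum pressure:\\ a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem, stated by Haspot, that the Korteweg system with viscosity $2\mu\rho$, capillarity $\mu^2/\rho$ and pressure $a\rho^\gamma$ has a unique global strong solution in $\R^N$, $N\geq2$, for large initial data. Earlier arguments exclude vacuum by De Giorgi or Moser iterations. We replace them by one application of the classical maximum principle to an explicit function of the density and the effective velocity. This settles the case $\gamma=1$ in every dimension without any energy estimate. For $\gamma>1$ one also needs an upper bound on the density, which follows from a single Gronwall inequality. The proof covers all the data and exponents of Haspot's statement. At no extra cost it reaches $\gamma<3$ when $N=3$, and $\gamma<\frac{N-2}{N-3}$ when $N\geq4$.
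\end{abstract}

\tableofcontents

\section{Introduction}

The Korteweg system describes a viscous compressible fluid whose energy depends on the gradient of its density \cite{DS}. With the shallow water viscosity $2\mu\rho$ and the capillary coefficient $\mu^2/\rho$, the density $\rho>0$ and the velocity $u\in\R^N$ obey
\begin{equation}\label{NSK}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-2\mu\dv(\rho\,Du)+\n P(\rho)=\mu^2\dv(\rho\n^2\ln\rho).
\end{cases}
\end{equation}
Here $\mu>0$, $Du$ is the symmetric part of $\n u$, and $P(\rho)=a\rho^\gamma$ with $a>0$ and $\gamma\geq1$. The last term is the quantum pressure. The fluid fills $\R^N$, and $\rho$ tends to a constant $\bar\rho>0$ at infinity.

In terms of the effective velocity $v=u+\mu\n\ln\rho$, the system becomes
\begin{equation}\label{Euler}
\begin{cases}
\p_t\rho+\dv(\rho v)=\mu\D\rho,\\
\p_t(\rho v)+\dv(\rho v\otimes v)+\n P(\rho)=\mu\D(\rho v).
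\end{cases}
\end{equation}
This reduction is due to J\"ungel \cite{J} and is recalled in the appendix. The associated energy is
\[
\mathcal E_1(\rho,v)=\int_{\R^N}\Big(\frac12\rho|v|^2+\Pi(\rho)\Big)dx,\qquad
\Pi''(\rho)=\frac{P'(\rho)}{\rho},\quad \Pi(\bar\rho)=\Pi'(\bar\rho)=0.
\]
System \eqref{Euler} is a semilinear heat system for $(\rho,\rho v)$, so its solutions stay smooth as long as $\rho$, $1/\rho$ and $v$ stay bounded. The main issue is the bound on $1/\rho$. It calls for a bound on $v$, whereas the integral estimates on $v$ carry the weight $\rho$ and degenerate near vacuum.

\subsection{Weak solutions, small data and dimension one}

For global weak solutions we refer to Bresch, Desjardins and Lin \cite{BDL}, whose entropy underlies $\mathcal E_1$, to J\"ungel \cite{J}, and to Antonelli and Spirito \cite{AS}. Danchin and Desjardins \cite{DD} constructed strong solutions in critical Besov spaces, which are global for small data. In one dimension, Charve and Haspot \cite{CH} treated large data by means of Riemann invariants.

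\subsection{Global strong solutions with large initial data}

For $N\geq2$, global existence was stated by Haspot \cite[Theorem 2.2]{H}. His argument combines bounds on $\rho^{1/r}v$ in $L^r$, a De Giorgi iteration for $1/\rho$, and a lower bound on the lifespan in Besov spaces. See also Yu and Wu \cite{YW} for $N=2$.

Huang, Meng and Zhang \cite[Remark 1.1]{HMZ} observed that this argument needs the $L^r$ bounds to be uniform in $r$, while the constants one actually obtains grow with $r$. On the torus of dimension two or three, they proved by a Moser iteration that
\begin{equation}\label{log}
\|v\|_{L^\infty}^2\leq C\ln\big(e+\|1/\rho\|_{L^\infty}\big).
\end{equation}
They then bounded $1/\rho$ by a further iteration and concluded with higher order energy estimates. Huang, Gu and Lei \cite{HGL} carried out such a scheme in $\R^2$, and in $\R^3$ for $\gamma<8/3$, with $(\rho_0-\bar\rho,u_0)\in H^3\times H^2$. In dimension three the range was enlarged to $\gamma<11/4$ on the torus by Huang and Meng \cite{HM}, and to $\gamma<3$ in a class of bounded domains by Li, L\"u and Zhou \cite{LLZ}.

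The proof below uses no De Giorgi or Moser iteration, no limit $r\to\infty$ and no higher order energy estimate. It rests on the following observation. If $P'(\rho)$ is bounded, then for a suitable function $b(t)$ the quantity
\[
H=\frac12|v|^2+z-\ln z,\qquad z=e^{-b(t)}\,\frac{\bar\rho}{\rho},
\]
satisfies a maximum principle. This bounds $v$, $\rho$ and $1/\rho$ at once.

\section{Main results}

Set $q=\ln(\rho/\bar\rho)$ and
\[
L=\p_t+(v-2\mu\n q)\cdot\n-\mu\D .
\]
As we check in Section \ref{s:cons}, system \eqref{Euler} is equivalent to
\begin{equation}\label{qv}
Lq=-\dv v-\mu|\n q|^2,\qquad Lv=-P'(\rho)\n q .
\end{equation}
This is the system studied in \cite[Section 2]{H}, where the pressure term $\rho^{-1}\n P$ is misprinted as $a\n P$. The class of strong solutions used there is
\[
E_T=\Big(\widetilde C_T(B^{N/p}_{p,1})\cap L^1_T(B^{N/p+2}_{p,1})\Big)\times
\Big(\widetilde C_T(B^{N/p-1}_{p,1})\cap L^1_T(B^{N/p+1}_{p,1})\Big)^N ,
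\]
with the notation of Section \ref{s:besov}. If $(q,v)\in E_T$, then $q$ is bounded, and so are $\rho$ and $1/\rho$. We begin with a routine local result.

\begin{theorem}\label{th:local}
Let $N\geq2$, $\gamma\geq1$ and $(q_0,v_0)\in L^2\cap L^\infty$. There are $T^*\in(0,\infty]$ and a solution $(q,v)\in C([0,T^*);L^2)$ of \eqref{qv} with these data such that:
\begin{enumerate}
\item[(i)] $(q,v)$ is bounded on $(0,T)\times\R^N$ for all $T<T^*$, and belongs to $C^\infty((0,T^*);H^k)$ for all $k$;
\item[(ii)] if $T^*<\infty$, then $(q,v)$ is unbounded on $(0,T^*)\times\R^N$;
\item[(iii)] if moreover $(q_0,v_0)\in B^{N/p}_{p,1}\times B^{N/p-1}_{p,1}$ with $1\leq p<2N$, then for all $T<T^*$ the pair $(q,v)$ belongs to $E_T$, and it is the only solution in $E_T$ with these data.
\end{enumerate}
\end{theorem}

Put $\gamma_2=\infty$, $\gamma_3=3$, and $\gamma_N=\frac{N-2}{N-3}$ for $N\geq4$.

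\begin{theorem}\label{th:global}
Let $N\geq2$, $1\leq\gamma<\gamma_N$ and $(q_0,v_0)\in L^2\cap L^\infty$. Then $T^*=\infty$.

In particular, for such $N$ and $\gamma$, suppose that $1\leq p<2N$ and
\begin{equation}\label{data}
(q_0,v_0)\in B^{N/p}_{p,1}\times B^{N/p-1}_{p,1},\qquad v_0\in L^\infty,\qquad \mathcal E_1(\rho_0,v_0)<\infty .
\end{equation}
Then \eqref{qv} has a global solution which, for every $T>0$, belongs to $E_T$ and is unique in $E_T$.
\end{theorem}

The second assertion follows from the first and Theorem \ref{th:local}(iii). Indeed, \eqref{data} gives $q_0\in L^\infty$. Hence $\rho_0$ is comparable to $1$ and $\Pi(\rho_0)$ is comparable to $q_0^2$, so that $(q_0,v_0)\in L^2$.

\begin{remark}
Theorem \ref{th:global} contains \cite[Theorem 2.2]{H}. That statement concerns $\gamma\geq1$ for $N=2$, $1\leq\gamma<7/3$ for $N=3$, and $\gamma=1$ for $N\geq4$. Besides \eqref{data}, it assumes $\epsilon$ more derivatives on the data, the condition $\frac N{1-\epsilon}<p$, and finiteness of the energy of $(\rho_0,u_0)$. We do not need these extra assumptions, and we use no result of \cite{H}.
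\end{remark}

\begin{remark}
Several ingredients are borrowed. The local construction is classical for viscous conservation laws; see for instance \cite{HS}. The form \eqref{qv}, with one operator for both unknowns, appears in the work of Huang and Zhou \cite[Lemma 2.1]{HZ} on the system coupled to a Poisson equation. Section \ref{s:max} is a time dependent invariant region argument in the spirit of \cite{CCS}, and the balance between $|v|^2$ and $\ln\rho$ in $H$ is the one seen in \eqref{log}. In Section \ref{s:general}, the weighted moments of $v$ come from \cite{MV,H}, inequality \eqref{moment} is a truncated form of one in \cite[Section 2]{HMZ}, and the use of the heat equation to bound $\rho$ by such a moment comes from \cite{H}. What we contribute is the function $H$ with its barrier, and the closing of the density bound by one linear Gronwall inequality.
\end{remark}

Section \ref{s:besov} lists textbook estimates, and Section \ref{s:local} proves Theorem \ref{th:local}. Section \ref{s:max} contains the maximum principle. Theorem \ref{th:global} is proved in Section \ref{s:iso} for $\gamma=1$ and in Section \ref{s:general} for $\gamma>1$. Besov spaces serve only to place the solution in the class $E_T$. They play no role in the proof that $T^*=\infty$.

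\emph{From now on $\bar\rho=\mu=1$.} One reduces to this case by replacing $(\rho,v)$ with $(\rho/\bar\rho,v)(\mu t,\mu x)$ and $a$ with $a\bar\rho^{\gamma-1}$.

\section{Besov spaces and the heat equation}\label{s:besov}

Fix $1\leq p<2N$ and write $s=N/p$. Let $(\dot\D_j)_{j\in\mathbb Z}$ be the homogeneous Littlewood--Paley blocks. We denote by $B^\sigma=B^\sigma_{p,1}$ the homogeneous Besov space of \cite[Chapter 2]{BCD}, with norm $\sum_j2^{j\sigma}\|\dot\D_jf\|_{L^p}$. We write $L^r_T(X)=L^r(0,T;X)$. The space $\widetilde C_T(B^\sigma)$ consists of those $f\in C([0,T];B^\sigma)$ for which the norm $\sum_j2^{j\sigma}\|\dot\D_jf\|_{L^\infty_T(L^p)}$ is finite. We use the following standard facts; see \cite[Chapters 2 and 3]{BCD}.

\begin{itemize}
\item[(F1)] \emph{Embedding and products.} The gradient maps $B^\sigma$ into $B^{\sigma-1}$, and $\|f\|_{B^\sigma}^2\leq\|f\|_{B^{\sigma-1}}\|f\|_{B^{\sigma+1}}$. The space $B^s$ is a Banach algebra embedded in the bounded continuous functions. Since $p<2N$ and $N\geq2$, the product is continuous from $B^s\times B^{s-1}$ to $B^{s-1}$, and likewise for the corresponding spaces $\widetilde C_T$.

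\item[(F2)] \emph{Composition.} Let $G$ be smooth with $G(0)=0$, and let $f$ be bounded, possibly vector valued. Then $\|G(f)\|_X\leq C\|f\|_X$, where $C$ depends on $f$ only through $\|f\|_{L^\infty}$. This holds for $X=H^\sigma$ with $\sigma\geq0$, and for $X=B^\sigma$ with $\sigma\geq s$ and $f\in B^s\cap B^\sigma$. The map $f\mapsto G(f)$ is Lipschitz on bounded subsets of $B^s$ and preserves $\widetilde C_T(B^s)$.

\item[(F3)] \emph{Heat equation.} Let $\sigma\leq s$, $f_0\in B^\sigma$ and $h\in L^1_T(B^\sigma)$. The solution of $\p_tf-\D f=h$, $f(0)=f_0$, which is unique in $C([0,T];\mathcal S')$, belongs to $\widetilde C_T(B^\sigma)\cap L^1_T(B^{\sigma+2})$. Its norm there is at most $C(\|f_0\|_{B^\sigma}+\|h\|_{L^1_T(B^\sigma)})$, with $C$ independent of $T$.
\end{itemize}

We apply (F2) to functions that are singular at $\rho=0$ only when $\rho$ is bounded from below, so a cutoff removes the singularity. Finally, the explicit heat kernel gives, for $1\leq r\leq\infty$,
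\begin{equation}\label{heat}
\|\n e^{t\D}f\|_{L^r}\leq Ct^{-\frac12}\|f\|_{L^r},\qquad
\|\n e^{t\D}f\|_{L^\infty}\leq Ct^{-\frac12-\frac N{2r}}\|f\|_{L^r}.
\end{equation}
Applied to each block, the first inequality also holds with $B^s$ in place of $L^r$.

\section{Proof of Theorem \ref{th:local}}\label{s:local}

\subsection{Conservative form}\label{s:cons}

For $\rho=e^q$ we have $\p_t\rho+\dv(\rho v)-\D\rho=\rho\,(Lq+\dv v+|\n q|^2)$. So the first equations of \eqref{Euler} and \eqref{qv} are equivalent. When they hold, the Leibniz rule gives, for any function $\phi$,
\begin{equation}\label{dual}
\p_t(\rho\phi)+\dv(\rho\phi\,v)-\D(\rho\phi)=\rho\,L\phi .
\end{equation}
Taking for $\phi$ the components of $v$ shows that the second equations are equivalent too. With $m=\rho v$ and $U=(\rho-1,m)$, the system reads
\begin{equation}\label{cons}
\p_tU-\D U=-\dv F(U),\qquad F(U)=(m,S(U)),\quad S(U)=\frac{m\otimes m}{\rho}+(P(\rho)-a)\,\mathrm{Id}.
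\end{equation}
The flux $F$ is smooth on $\{\rho>0\}$, and $F(0)=0$.

\subsection{Existence of local solutions and blow-up criterion}

We have $U_0\in L^2$, $|U_0|\leq M$ and $\rho_0\geq c$ for some $M>0$ and $c\in(0,1]$. The function $U_L=e^{t\D}U_0$ obeys the same pointwise bounds. Consider the map
\[
\Phi(U)(t)=U_L(t)-\int_0^t\dv e^{(t-\tau)\D}F(U(\tau))\,d\tau
\]
on the closed subset of $L^\infty_T(L^2)\cap L^\infty((0,T)\times\R^N)$ defined by $|U-U_L|\leq c/2$. Such $U$ take their values in the compact convex set $\{\rho\geq c/2,\ |U|\leq M+1\}$, which contains $0$ and on which $F$ is Lipschitz. By \eqref{heat}, for $r=2$ and $r=\infty$,
\[
\|\Phi(U)-U_L\|_{L^\infty_T(L^r)}\leq C\sqrt T\,\|U\|_{L^\infty_T(L^r)},\qquad
\|\Phi(U)-\Phi(V)\|_{L^\infty_T(L^r)}\leq C\sqrt T\,\|U-V\|_{L^\infty_T(L^r)},
\]
where $C=C(c,M)$. Hence $\Phi$ is a contraction of this set for some $T>0$ which depends on the data only through $c$ and $M$. Its fixed point solves \eqref{cons} and tends to $U_0$ in $L^2$ as $t\to0$.

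The second estimate also gives uniqueness among bounded solutions of $U=\Phi(U)$ with density bounded from below. We thus obtain a maximal such solution, on an interval $[0,T^*)$. If $T^*<\infty$ and $(q,v)$ were bounded, we could restart from times close to $T^*$ with fixed $c$ and $M$, and pass beyond $T^*$. This proves (ii).

\subsection{Smoothing and propagation of regularity}

By Plancherel's theorem, $\|\n e^{t\D}f\|_{H^{\sigma+1/2}}\leq C(t^{-1/2}+t^{-3/4})\|f\|_{H^\sigma}$. Suppose that $U$ is locally bounded on $(0,T^*)$ with values in $H^\sigma$, as it is for $\sigma=0$. Then so is $F(U)$, by (F2). Duhamel's formula, started at any positive time, shows that $U$ is locally bounded in $H^{\sigma+1/2}$. Hence this holds for every $\sigma$, and the equation gives $U\in C^\infty((0,T^*);H^k)$ for all $k$. Since $(q,v)$ is a smooth function of $U$ that vanishes at $0$, (i) follows.

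Now let the data be as in (iii). Then $U_0\in B^s\times B^{s-1}$ by (F1) and (F2), and so $U_L\in L^1_T(B^s)$ by (F3) and (F1). By \eqref{heat} and (F2), the iterates $U^n=\Phi^n(U_L)$ satisfy
\[
\|U^{n+1}\|_{L^1_T(B^s)}\leq\|U_L\|_{L^1_T(B^s)}+C(c,M)\sqrt T\,\|U^n\|_{L^1_T(B^s)} .
\]
For $T=T(c,M)$ small they are therefore bounded in $L^1_T(B^s)$. Fatou's lemma gives $U\in L^1_T(B^s)$, and (F2) gives $S(U)\in L^1_T(B^s)$. Apply (F3) first to $m$ with $\sigma=s-1$, and then to $\rho-1$ with $\sigma=s$. We find that $U\in E_T$, with
\begin{equation}\label{lin}
\|U\|_{E_T}\leq C\big(\|U_0\|_{B^s\times B^{s-1}}+\|S(U)\|_{L^1_T(B^s)}\big).
\end{equation}
On a compact subinterval of $[0,T^*)$ the constants $c$ and $M$ can be fixed, so finitely many such steps give $U\in E_T$ for all $T<T^*$.

By (F2), $q=\ln\rho$ has the same regularity as $\rho-1$. By (F1) and (F2), $v=m+(\rho^{-1}-1)m$ lies in $\widetilde C_T(B^{s-1})$. Finally, $U$ is bounded and lies in $L^1_T(B^s\cap B^{s+1})$, so $v\in L^1_T(B^{s+1})$ by (F2). Thus $(q,v)\in E_T$.

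\subsection{Uniqueness}

Let $(q,v)$ be any solution of \eqref{qv} in $E_T$. By (F1), $v$ and $\n q$ lie in $L^2_T(B^s)$, and the equations give $\p_tq\in L^1_T(B^s)$ and $\p_tv\in L^1_T(B^{s-1})$. Moreover $q(t)\in C^2$ and $v(t)\in C^1$ for almost every $t$. Together with (F1), this justifies the chain and Leibniz rules used in Section \ref{s:cons}. So $U$ solves \eqref{cons}, with $U\in C([0,T];B^s\times B^{s-1})$ and $m\in L^2_T(B^s)$.

Take two such solutions with the same data, and denote differences by $\delta$. The function $h=1+\|m_1\|_{B^s}+\|m_2\|_{B^s}$ belongs to $L^2(0,T)$, and (F1), (F2) give
\[
\|\delta S\|_{B^s}\leq C\big(h\,\|\delta m\|_{B^s}+h^2\,\|\delta\rho\|_{B^s}\big)\in L^1(0,T).
\]
The linear estimate \eqref{lin} applies equally to $\delta U$ and $\delta S$. It shows that $\delta U\in E_T$ and that, for $t\leq T$,
\[
\|\delta U\|_{E_t}\leq C\big(\|h\|_{L^2(0,t)}+\|h\|^2_{L^2(0,t)}\big)\|\delta U\|_{E_t}.
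\]
Cut $[0,T]$ into finitely many intervals on which the $L^2$ norm of $h$ is small. Then $\delta U=0$ on each of them in turn. This proves (iii). \qed

\section{Pointwise estimates when $P'(\rho)$ is bounded}\label{s:max}

In the rest of the proof, $(q,v)$ is the solution of Theorem \ref{th:local}. We suppose, for a contradiction, that $T^*<\infty$, and we fix $t_0\in(0,T^*)$. By (i), the solution is smooth for $t\geq t_0$, and $(q,v)\to0$ as $|x|\to\infty$, uniformly on compact subintervals of $[t_0,T^*)$.

\begin{proposition}\label{pr:max}
If $P'(\rho)\leq A$ on $[t_0,T^*)\times\R^N$ for some constant $A$, then $v$, $\rho$ and $1/\rho$ are bounded on this set.
\end{proposition}

\begin{proof}
Let $b(t)$ be a function with $b(t_0)=0$, to be chosen below, and set
\[
z=e^{-b-q},\qquad H=\frac12|v|^2+z-\ln z .
\]
Since $z-\ln z\geq\max(1,z/2)$, we have
\begin{equation}\label{coer}
H\geq1,\qquad |v|^2\leq2H,\qquad e^{-H}\leq z\leq2H .
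\end{equation}
The chain rule reads $L\varphi(w)=\varphi'(w)Lw-\varphi''(w)|\n w|^2$. With \eqref{qv}, it gives
\begin{align*}
L\big(\tfrac12|v|^2\big)&=-|\n v|^2-P'(\rho)\,v\cdot\n q,\\
L(-\ln z)&=-|\n q|^2-(\dv v-b'),\\
Lz&=z\,(\dv v-b').
\end{align*}
Add these three lines. By Young's inequality and $(\dv v)^2\leq N|\n v|^2$,
\begin{equation}\label{LH}
\begin{aligned}
LH&=-|\n q|^2-P'(\rho)\,v\cdot\n q-|\n v|^2+(z-1)\dv v-b'(z-1)\\
&\leq\frac{A^2}4|v|^2+\frac N4(z-1)^2-b'(z-1).
\end{aligned}
\end{equation}
The number $K_0=1+\sup_xH(t_0,x)\geq2$ does not depend on $b$. We choose
\[
K(t)=K_0\,e^{(A^2+N)(t-t_0)},\qquad b(t)=\frac N2\int_{t_0}^tK(\tau)\,d\tau .
\]
At any point where $H\leq K$, \eqref{coer} gives $|v|^2\leq2K$ and $(z-1)^2\leq z^2+1\leq2Kz+1$. The terms in $Kz$ then cancel in \eqref{LH}, and we are left with
\begin{equation}\label{strict}
LH\leq\frac{A^2+N}2K+\frac N4<K' .
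\end{equation}

We claim that $H<K$ on $[t_0,T^*)\times\R^N$. This holds at $t=t_0$. Since $b'\leq K'$, we have $b\leq K-2$. So the limit of $H$ as $|x|\to\infty$, which is $e^{-b}+b$ and is locally uniform in time, is at most $K-1$. If the claim fails, there is therefore a first time $t_1>t_0$ at which $H(t_1,x_1)=K(t_1)$ for some $x_1$. At this point $\p_tH\geq K'$, $\n H=0$ and $\D H\leq0$. Hence $LH\geq K'$, which contradicts \eqref{strict}.

The claim and \eqref{coer} yield
\[
|v|^2\leq2K,\qquad \frac{e^{-b}}{2K}\leq\rho\leq e^{K},
\]
and $K$ and $b$ are bounded on $[t_0,T^*)$.
\end{proof}

\begin{remark}
With $b=0$, the term $(z-1)^2$ in \eqref{LH} would lead to a barrier with $K'\sim K^2$, which blows up. The factor $e^{-b}$ removes this term at the price of $b'$, which is only linear in $K$.
\end{remark}

\section{Proof of Theorem \ref{th:global} for $P(\rho)=a\rho$}\label{s:iso}

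Here $P'=a$, so Proposition \ref{pr:max} bounds $(q,v)$ on $[t_0,T^*)\times\R^N$. On $(0,t_0)\times\R^N$ the solution is bounded by Theorem \ref{th:local}(i). This contradicts Theorem \ref{th:local}(ii), and so $T^*=\infty$. \qed

\section{Proof of Theorem \ref{th:global} for general pressure}\label{s:general}

Let $1<\gamma<\gamma_N$. The same contradiction follows once we show that $\rho$ is bounded from above on $[t_0,T^*)\times\R^N$. Set
\[
\theta=2\quad\text{if }N\leq4,\qquad\theta=\frac N{N-2}\quad\text{if }N\geq5,\qquad r=\frac{\theta\gamma}{\gamma-1}.
\]
The condition $\gamma<\gamma_N$ says exactly that $r>N$. For the cases of \cite{H}, only $\theta=2$ is needed. Below, $t\in[t_0,T^*)$, and constants may depend on the parameters, on $T^*$ and on the solution at time $t_0$, but not on $t$.

\subsection{Energy estimate}

Integrate \eqref{dual} with $\phi=\frac12|v|^2$, and multiply the first equation of \eqref{Euler} by $\Pi'(\rho)$. Theorem \ref{th:local}(i) justifies the integrations by parts, and we get
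\[
\frac d{dt}\int\frac12\rho|v|^2=-\int\rho|\n v|^2-\int v\cdot\n P,\qquad
\frac d{dt}\int\Pi(\rho)=-\int\Pi''(\rho)|\n\rho|^2+\int v\cdot\n P .
\]
Let $f=\rho^{\gamma/2}-1$, so that $\Pi''(\rho)|\n\rho|^2=\frac{4a}\gamma|\n f|^2$. We have $\Pi(\rho)=\frac a{\gamma-1}\big(\rho^\gamma-1-\gamma(\rho-1)\big)$. The ratio $f^2/\Pi(\rho)$ has finite limits as $\rho\to0$, $1$ and $\infty$, so it is bounded. Adding the two identities therefore gives
\begin{equation}\label{energy}
\int\rho|v|^2+\int f^2\leq C,\qquad g:=1+\|\n f\|_{L^2}^2\in L^1(t_0,T^*).
\end{equation}
Since $N(\theta-1)\leq2\theta$, the Gagliardo--Nirenberg inequality applies in $L^{2\theta}$. As $N(\theta-1)\leq N<r$, it yields
\begin{equation}\label{GN}
\int|f|^{2\theta}\leq C\|f\|_{L^2}^{2\theta-N(\theta-1)}\|\n f\|_{L^2}^{N(\theta-1)}\leq Cg^{r/2}.
\end{equation}

\subsection{Control of the density by a moment of $v$}

For $y\in\R^N$ let $\psi(y)=(|y|-1)_+^r$, and set
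\[
I(t)=\int\rho\,\psi(v)\,dx,\qquad J(t)=1+\sup_{[t_0,t]}I,\qquad R(t)=\sup_{[t_0,t]\times\R^N}\rho .
\]
These quantities are finite for $t<T^*$. Since $|y|^r\leq C(|y|^2+\psi(y))$, \eqref{energy} gives $\|\rho v\|_{L^r}^r\leq CR^{r-1}J$. Duhamel's formula for $\p_t\rho-\D\rho=-\dv(\rho v)$ and \eqref{heat} then give
\[
R(t)\leq R(t_0)+CR(t)^{1-\frac1r}J(t)^{\frac1r}\int_0^{T^*}\tau^{-\frac12-\frac N{2r}}\,d\tau .
\]
The integral converges because $r>N$. By Young's inequality,
\begin{equation}\label{RJ}
R\leq CJ .
\end{equation}

\subsection{Gain of integrability on $v$ and conclusion}

Since $r>2$, the function $\psi$ is convex and of class $C^2$, and $\D\psi(y)\leq r(r+N-2)(|y|-1)_+^{r-2}$. Moreover $\psi(v)$ has compact support in $x$, locally uniformly in $t$. Let $Q$ be the Hessian of $\psi$ at $v$, a nonnegative symmetric bilinear form, and let $(e_i)$ be the canonical basis. By \eqref{qv},
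\[
\rho\,L\psi(v)=-(\n\psi)(v)\cdot\n P-\rho\sum_iQ(\p_iv,\p_iv).
\]
We integrate \eqref{dual} with $\phi=\psi(v)$, integrate the pressure term by parts, and complete the square:
\[
I'=\sum_i\int\Big(P\,Q(e_i,\p_iv)-\rho\,Q(\p_iv,\p_iv)\Big)\leq\int\frac{P^2}{4\rho}\sum_iQ(e_i,e_i)\leq C\int\rho^{2\gamma-1}(|v|-1)_+^{r-2}.
\]
By H\"older's inequality,
\begin{equation}\label{moment}
I'\leq C\,I^{1-\frac2r}\Big(\int_{\{|v|>1\}}\rho^{1+r(\gamma-1)}\Big)^{\frac2r}.
\end{equation}
Our choice of $r$ gives $\rho^{r(\gamma-1)}=(1+f)^{2\theta}\leq C(1+|f|^{2\theta})$. Hence, by \eqref{energy}, \eqref{GN} and \eqref{RJ},
\[
\int_{\{|v|>1\}}\rho^{1+r(\gamma-1)}\leq C\int\rho|v|^2+CR\int|f|^{2\theta}\leq CJg^{r/2}.
\]
Thus \eqref{moment} gives $I'\leq CgJ$, and so
\[
J(t)\leq J(t_0)+C\int_{t_0}^tg(\tau)J(\tau)\,d\tau .
\]
Since $g\in L^1(t_0,T^*)$, Gronwall's lemma bounds $J$ on $[t_0,T^*)$. By \eqref{RJ}, $\rho$ is bounded, and so is $P'(\rho)$. Proposition \ref{pr:max} now contradicts Theorem \ref{th:local}(ii), as in Section \ref{s:iso}. Hence $T^*=\infty$. \qed

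\section{Appendix}

We check that \eqref{NSK} and \eqref{Euler} are equivalent for smooth solutions with $\rho>0$, still with $\mu=1$. Since $m=\rho v=\rho u+\n\rho$, the two mass equations coincide. When they hold,
\begin{align*}
\p_tm-\D m&=\p_t(\rho u)-\n\dv(\rho u)-\D(\rho u)-\dv(\n^2\rho)\\
&=\p_t(\rho u)-\dv\big(2\rho\,Du+u\otimes\n\rho+\n\rho\otimes u+\n^2\rho\big).
\end{align*}
On the other hand,
\[
\rho v\otimes v=\rho u\otimes u+u\otimes\n\rho+\n\rho\otimes u+\frac{\n\rho\otimes\n\rho}\rho,\qquad
\n^2\rho-\frac{\n\rho\otimes\n\rho}\rho=\rho\n^2\ln\rho .
\]
Therefore
\[
\p_tm+\dv(\rho v\otimes v)-\D m=\p_t(\rho u)+\dv(\rho u\otimes u)-2\dv(\rho\,Du)-\dv(\rho\n^2\ln\rho),
\]
and the two momentum equations coincide as well.

\end{document}
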